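\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\tM}{\widetilde M}

\begin{document}
\title{Polynomial bi-flat $F$-manifolds and well-generated complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orbit space of a well-generated complex reflection group is known to carry polynomial bi-flat $F$-structures. We prove a converse, which extends Hertling's theorem on polynomial Frobenius manifolds to the case without metric. Consider a generically semisimple polynomial flat $F$-manifold of dimension $n$ with positive weights. It is the standard structure of a reflection group if and only if, for some $\nu>0$, each diagonal entry of $\nabla E$ in canonical coordinates has the form $1+\nu-1/m$ with an integer $m\ge2$. In particular, if its discriminant is irreducible, it is an orbit space exactly when the sum of the weights exceeds $n/2$. An example shows that this inequality is not automatic. We also classify the structures carried by a given orbit space, in every rank, with no assumption on the form of the dual product or of the dual connection.
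\end{abstract}

\tableofcontents

\section{Introduction}
Let $V$ be a complex vector space of dimension $n$, and let $G\subset GL(V)$ be a finite group generated by reflections, that is, by elements whose fixed space is a hyperplane (a \emph{mirror}). The invariants of $G$ are freely generated by homogeneous polynomials of degrees $d_1\le\dots\le d_n$ \cite{ST}, so the orbit space $V/G$ is an affine space. An irreducible group is \emph{well generated} if $n$ reflections suffice to generate it, and $h=d_n$ is then its Coxeter number.

For Coxeter groups the link with Frobenius manifolds runs in both directions. Starting from Saito's flat coordinates, Dubrovin \cite{Du1} built a polynomial Frobenius structure on $V/G$. He conjectured that all generically semisimple polynomial Frobenius manifolds with positive degrees arise in this way, and Hertling proved it \cite[Theorem 19.3]{He}. For well-generated complex groups the metric is in general lost, but two flat connections remain.
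\begin{enumerate}
\item The \emph{natural connection} has a system of basic invariants as flat coordinates. Kato, Mano and Sekiguchi \cite{KMS} constructed one, together with a compatible polynomial product. Konishi, Minabe and Shiraishi \cite{KMSh} recovered this structure from the trivial connection $\nabla^V$ of $V$ by almost duality. We call it the \emph{standard structure}.
\item A \emph{Dunkl--Kohno connection} is attached to a $G$-invariant complex function $k$ on the set $\mathcal H$ of mirrors:
\begin{equation}\label{DK}
D^k=\nabla^V-\sum_{H\in\mathcal H}k_H\,\omega_H,\qquad \omega_H=\frac{d\alpha_H}{\alpha_H}\otimes\pi_H .
\end{equation}
Here $H=\ker\alpha_H$, and $\pi_H$ is the orthogonal projection onto $H^\perp$ for a $G$-invariant Hermitian metric. Every $D^k$ is torsion free and flat \cite{CHL}.
\end{enumerate}

Arsie and Lorenzoni \cite{AL17} showed in ranks $2$ and $3$ that such connections combine into bi-flat $F$-structures, which sometimes depend on a parameter. They asked whether the dual structure always has Dunkl--Kohno form \cite[Section 7]{AL17}. Further cases appear in \cite{ALMM,KM}. Recently they proved \cite{AL26} that every irreducible well-generated group carries a family of structures of this form with $|\mathcal H/G|-1$ parameters. For the groups with two orbits, their proof uses a superpotential for $G(m,1,n)$ and explicit computations for the others.

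These works start from a group and produce an $F$-manifold. Our main purpose is to go the other way. Let $M=\C^n$ be a generically semisimple flat $F$-manifold with polynomial product and Euler field $E=\sum w_it^i\d/\d t^i$, where $w_i>0$. The diagonal entries of $\nabla E$ in canonical coordinates are constants, which we call the \emph{exponents} of $M$. The hypersurface $\det(E\circ)=0$ is its \emph{discriminant}. We prove the following.
\begin{enumerate}
\item $M$ is the standard structure of a product of well-generated groups with a common Coxeter number if and only if there is $\nu>0$ such that each exponent has the form
\[
1+\nu-\frac1m,\qquad m\in\{2,3,4,\dots\}.
\]
The Coxeter number is $1/\nu$, and the integers $m$ are the orders of the pointwise stabilizers of the mirrors (Theorem \ref{main}).
\item Suppose that the exponents are equal. This is automatic if the discriminant is irreducible, and also if $M$ is a Frobenius manifold. Then $M$, with its grading and its discriminant, is the orbit space of a reflection group if and only if
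\[
w_1+\dots+w_n>\frac n2
\]
(Theorem \ref{equal}). For Frobenius manifolds the inequality always holds, and Hertling's theorem follows. Without a metric it can fail: we give an example with irreducible discriminant and $\sum w_i=n/2$.
\item Let $V/G$ carry a flat $F$-structure whose linear Euler field is a multiple of the radial field, with $E\circ$ degenerate along the images of the mirrors. Then the irreducible factors of $G$ are well generated. The dual product is $\sum m_H\omega_H$, where $m_H$ is the order of the pointwise stabilizer of $H$, and the dual connection is some $D^k$. For irreducible well-generated $G$ these structures form, up to rescaling of the unit, an affine space of dimension exactly $|\mathcal H/G|-1$ (Theorems \ref{universal} and \ref{family}). The existence of the family is the result of \cite{AL26}. We add that there are no other structures, which answers the question of \cite{AL17}, and we give one construction for all groups.
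\end{enumerate}

The difficulty in the first result is to show that a certain monodromy group is finite. We pass to a cover of $M$ branched along the discriminant and prove that its tangent sheaf is semistable. This is where the dual product is used. Semistability forces the flat coordinates to be polynomials in the periods, and finiteness follows. The idea of showing by slopes that a destabilizing subsheaf is closed under a bilinear operation comes from Miyaoka's work on foliations \cite{Mi}. Related uniformization theorems are proved in \cite{CHL} for hyperplane arrangements, and in \cite{GKP,Da} for spaces with klt singularities. We assume nothing about the singularities of the discriminant. The Shephard--Todd list enters the proofs of our theorems only through the known criterion (I3) of Section \ref{S3}.

Section \ref{S2} introduces the exponents and contains the local computation on which the rest depends. In Section \ref{S3} we determine the dual product and the dual connection on an orbit space, and in Section \ref{S4} we complete the classification of the structures it carries. Section \ref{S5} proves the converse theorem. Section \ref{S6} gives two examples that mark its limits.

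\section{Polynomial flat and bi-flat $F$-manifolds}\label{S2}
All manifolds and tensors are complex analytic.

\begin{definition}
A \emph{flat $F$-manifold with linear Euler field} consists of a manifold $M$, a commutative associative product $\circ$ on $TM$ with unit $e$, a flat torsion free connection $\nabla$ and a vector field $E$, such that
\[
\nabla e=0,\qquad \nabla_kc^i_{jl}=\nabla_jc^i_{kl},\qquad \Lie_E\,\circ=\circ,\qquad\nabla\nabla E=0 .
\]
Here $c^i_{jk}$ are the structure constants of $\circ$.
\end{definition}

Put $U=E\circ$, $W=\nabla E$ and $\Delta=\det U$. The axioms give $[e,E]=e$, $We=e$ and $\Lie_e\,\circ=0$. A tensor $T$ has \emph{weight} $b$ if $\Lie_ET=bT$.

\subsection{The dual structure}
Where $\Delta\neq0$, and for $\nu\in\C$, set
\begin{equation}\label{dual}
X*Y=U^{-1}(X\circ Y),\qquad \nabla^{[\nu]}_XY=\nabla_XY+(\nu-W)(X*Y).
\end{equation}
Both are invariant under the flow of $E$. The connection $\nabla^{[\nu]}$ is torsion free and flat, and $\nabla^{[\nu]}E=\nu\,\Id$ \cite[Section 3.1]{KMSh}. The data $(\nabla,\circ,e)$ and $(\nabla^{[0]},*,E)$ form a bi-flat $F$-manifold, and every bi-flat $F$-manifold is of this form \cite{AL17,KMSh}. Since $\nabla^{[0]}_{X\circ Y}e=-W(X*Y)$, the unit and the dual structure determine everything:
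\begin{equation}\label{back}
X\circ Y=(e*)^{-1}(X*Y),\qquad\nabla_XY=\nabla^{[0]}_XY-\nabla^{[0]}_{X\circ Y}e .
\end{equation}

Near a point where the product is semisimple, the eigenvalues $u^1,\dots,u^n$ of $U$ are canonical coordinates. The fields $\d_i=\d/\d u^i$ are the primitive idempotents, and $E=\sum u^i\d_i$. The first two axioms say that, for suitable holomorphic functions $a_{ij}$,
\begin{equation}\label{can}
\nabla_{\d_i}\d_j=a_{ij}\d_i+a_{ji}\d_j\quad(i\ne j),\qquad\nabla_{\d_j}\d_j=-\sum_{i\neq j}\nabla_{\d_i}\d_j
\end{equation}
(see \cite[Section 4.1]{AL17}). Let $\delta_j=du^j(W\d_j)$. Then
\[
W\d_j=\delta_j\d_j+\sum_{i\ne j}(u^i-u^j)a_{ij}\d_i,
\]
and therefore
\begin{equation}\label{candual}
\begin{split}
\nabla^{[\nu]}_{\d_i}\d_j&=a_{ij}\d_i+a_{ji}\d_j\qquad(i\neq j),\\
\nabla^{[\nu]}_{\d_j}\d_j&=\Big(\frac{\nu-\delta_j}{u^j}-\sum_{i\ne j}a_{ji}\Big)\d_j-\sum_{i\neq j}\frac{u^i}{u^j}\,a_{ij}\d_i .
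\end{split}
\end{equation}

\subsection{Weights and exponents}
\begin{definition}
A flat $F$-manifold with linear Euler field is \emph{polynomial} if $M=\C^n$ with flat coordinates $t^i$ in which $E=\sum w_it^i\d/\d t^i$, with real weights $w_i>0$. The structure constants are then polynomials, by homogeneity. We call $M$ \emph{semisimple} if its product is semisimple at a general point.
\end{definition}

In the polynomial case $U(0)=0$ and $U(t+ze)=U(t)+z\,\Id$. So $\Delta$ is monic of degree $n$ on every line parallel to $e$. It has weight $n$ and vanishes at the origin to order exactly $n$. Moreover $\Delta$ is reduced if and only if $U$ has simple spectrum at a general point, that is, if and only if $M$ is semisimple.

Assume this, and let $\Delta=\prod_a\Delta_a$ be the decomposition into irreducible factors. Each $\Delta_a$ is homogeneous, and its weight $n_a$ is its degree along $e$. Let $Z$ be the set of points of $\{\Delta=0\}$ at which $U$ has a multiple eigenvalue. The locus of multiple eigenvalues is a union of lines parallel to $e$, and each of these meets $\{\Delta=0\}$ in a finite set. Hence
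\[
\operatorname{codim}Z\ge2 .
\]
Near a point of $\{\Delta=0\}\setminus Z$ we always number the canonical coordinates so that the discriminant is $u^1=0$.

\begin{lemma}\label{const}
On a semisimple polynomial flat $F$-manifold the functions $\delta_j$ are locally constant, and the weights $w_i$ are rational.
\end{lemma}
\begin{proof}
The connections $\nabla$ and $\nabla^{[0]}$ are flat, so the trace of their difference, $\sum\delta_j\,du^j/u^j$, is closed. This means $u^i\d_i\delta_j=u^j\d_j\delta_i$. Since $W$ and the idempotents are invariant under $e$, we have $e(\delta_j)=0$. Applying $e$ to the previous identity gives $\d_i\delta_j=\d_j\delta_i$. Hence $\d_i\delta_j=0$ for $i\ne j$, and then also for $i=j$.

The condition $\Lie_E\,\circ=\circ$ is a linear system for $(w_1,\dots,w_n)$ with integer coefficients, so it suffices to show that its solution is unique. The difference of two solutions gives a linear field $K$ with $\Lie_K\,\circ=0$. It commutes with the idempotents, so its canonical components are locally constant. These components are the eigenvalues of $K\circ$, whose characteristic polynomial is therefore constant on $M$. As $K(0)=0$, they all vanish.
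\end{proof}

The first assertion is known: up to normalization the $\delta_j$ are the degrees of the Lam\'e coefficients \cite{Lo,ABLR}. We call them the \emph{exponents}. The value of $\delta_1$ on the connected set $\{\Delta_a=0\}\setminus Z$ is denoted by $\delta(\Delta_a)$. On a general line parallel to $e$ each $u^j$ vanishes once, and $n_a$ of them vanish on $\{\Delta_a=0\}$. So the exponents are the numbers $\delta(\Delta_a)$, with multiplicities $n_a$. Their sum is $\operatorname{tr}W=\sum w_i$.

\begin{lemma}\label{local}
Near a point of $\{\Delta=0\}\setminus Z$ put $u^1=y^m$, with an integer $m\ge2$. In the coordinates $(y,u^2,\dots,u^n)$ let $\varpi=y^{-1}dy\otimes dy\otimes\d_y$. Then the tensor $*-m\varpi$ and the connection $\nabla^{[\nu]}+\kappa\varpi$ are holomorphic along $y=0$, where
\[
\kappa=1-m(1+\nu-\delta_1).
\]
\end{lemma}
\begin{proof}
We have $*=\sum_j (u^j)^{-1}du^j\otimes du^j\otimes\d_j$, and the first term is $m\varpi$. From $\d_y=my^{m-1}\d_1$ and \eqref{candual} we obtain
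\begin{align*}
\nabla^{[\nu]}_{\d_y}\d_y&=-\Big(\frac\kappa y+my^{m-1}\sum_{i>1}a_{1i}\Big)\d_y-m^2y^{m-2}\sum_{i>1}u^ia_{i1}\d_i,\\
\nabla^{[\nu]}_{\d_y}\d_j&=a_{1j}\d_y+my^{m-1}a_{j1}\d_j\qquad(j>1).
\end{align*}
In the remaining covariant derivatives $\d_1$ occurs only through $u^1\d_1=\frac ym\d_y$.
\end{proof}

\section{The dual structure on a space of orbits}\label{S3}
Let $G\subset GL(V)$ be a finite reflection group with $V^G=0$ and basic invariants $f_1,\dots,f_n$. The image of the mirrors in $V/G$ is the \emph{discriminant of $G$}. Its reduced equation is $\Delta_G=\prod\alpha_H^{m_H}$. We use the following facts. For the first two see \cite[Chapter 6]{OT}, and for the third \cite[Theorem 2.4]{Be}.
\begin{itemize}
\item[(I1)] The $df_i$ are a basis over $\C[V]^G$ of the invariant polynomial $1$-forms. The Jacobian of $(f_1,\dots,f_n)$ is a nonzero multiple of $\prod\alpha_H^{m_H-1}$.
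\item[(I2)] The invariant polynomial vector fields on $V$ are tangent to the mirrors. They project bijectively onto the polynomial vector fields on $V/G$ tangent to the discriminant. They have a homogeneous basis $\xi_1,\dots,\xi_n$, and $\det(\xi_jf_i)$ is a nonzero multiple of $\Delta_G$. The \emph{codegrees} $d_j^*$ are defined by $\deg\xi_jf_i=d_i+d_j^*$.
\item[(I3)] An irreducible $G$ is well generated if and only if its codegrees are the numbers $d_n-d_i$. In that case the basis can be chosen so that $(\xi_jf_i)=f_nM_1+M_0$, where $M_0$ and $M_1$ do not involve $f_n$ and $\det M_1\in\C^*$.
\end{itemize}
Since $V^G=0$, invariant vector fields vanish at the origin. By (I2), $\Delta_G$ vanishes at $0\in V/G$ to order at least $n$.

\begin{definition}
An \emph{admissible structure} on $V/G$ is a structure of flat $F$-manifold with linear Euler field, defined on all of $V/G$, such that:
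\begin{itemize}
\item $E=\frac1h\sum d_if_i\,\d/\d f_i$ for some constant $h\ne0$;
\item $E\circ$ is degenerate at every point of the discriminant of $G$.
\end{itemize}
\end{definition}

\begin{lemma}\label{adm}
An admissible structure is polynomial and semisimple. It has a system of basic invariants as flat coordinates, and $\Delta$ is a constant multiple of $\Delta_G$.
\end{lemma}
\begin{proof}
As $V/G\cong\C^n$ is simply connected, the $\nabla$-affine functions vanishing at $0$ are globally defined, and differentiation identifies their space with $T^*_0(V/G)$. Since $\nabla\nabla E=0$, the field $E$ acts on this space, compatibly with the identification. So the space has a basis of homogeneous functions $t^i$ of degrees $d_i$. They are polynomials with independent differentials at $0\in V/G$, hence basic invariants. From $We=e$ we see that $h$ is one of the degrees, so the weights $d_i/h$ are positive.

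By assumption $\Delta_G$ divides $\Delta$. At the origin $\Delta$ has order $n$ and $\Delta_G$ has order at least $n$. The quotient is homogeneous and nonzero at $0$, hence constant. In particular $\Delta$ is reduced.
\end{proof}

\begin{theorem}\label{universal}
Consider an admissible structure on $V/G$. Let $\delta_H$ be the exponent along the image of the mirror $H$, and put $k_H=1-m_H(1-\delta_H)$. Then
\begin{equation}\label{univ}
*=\sum_Hm_H\,\omega_H,\qquad\nabla^{[\nu]}=D^{k-\nu m},\qquad\sum_Hk_H\pi_H=\Id .
\end{equation}
Moreover, every irreducible factor of $G$ is well generated with Coxeter number $h$.
\end{theorem}
\begin{proof}
We subtract polar parts, as is done in \cite{AL26} for the standard structure. Near a general point of $H$, Lemma \ref{adm} shows that $u^1=y^{m_H}$, where $y$ is $\alpha_H$ times a unit. By the Jacobian formula in (I1), $(y,u^2,\dots,u^n)$ are local coordinates on $V$. The pointwise stabilizer of $H$ fixes $u^2,\dots,u^n$ and multiplies $y$ by roots of unity. Thus $dy\otimes\d_y=\pi_H$ at the points of $H$, and $\varpi-\omega_H$ is holomorphic.

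By Lemma \ref{local}, the tensors $*-\sum m_H\omega_H$ and $\nabla^{[\nu]}-D^{k-\nu m}$ are holomorphic outside a subset of $V$ of codimension $2$, hence on $V$. They are invariant under dilations, so their components are homogeneous of degree $-1$. They therefore vanish. The last identity in \eqref{univ} is the equation $D^kE=0$.

The nonzero fields $U\d/\d t^i$ are tangent to the discriminant, because $du^1(UX)=u^1du^1(X)$. By (I2) they lift to polynomial fields on $V$ vanishing at $0$, so their weights $1-w_i$ are nonnegative. Hence all degrees are at most $h$. As $e$ has weight $-1$, it is a constant combination of the $\d/\d f_i$ with $d_i=h$, for any choice of basic invariants.

Let $G_b$ be the irreducible factors, of ranks $r_b$. Use basic invariants of the factors, and write $e=\sum e_b$ accordingly. The product $\prod_b\Delta_{G_b}(ze_b)$ is a nonzero multiple of $z^n$, and its $b$-th factor is divisible by $z^{r_b}$. So this factor is a nonzero multiple of $z^{r_b}$. In particular $e_b\ne0$, and $h$ is the largest degree of $G_b$. Some term in the expansion of the determinant (I2) for $G_b$ is nonzero at $ze_b$. It has degree $r_b$ in $z$ and is a product of $r_b$ monomials of positive degree, so each of them is linear in $z$. This gives $d_i+d^*_{\sigma(i)}=h$ for the degrees and codegrees of $G_b$ and a permutation $\sigma$. Now apply (I3).
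\end{proof}

\section{All bi-flat $F$-structures on a space of orbits}\label{S4}
Let $G$ be irreducible and well generated. By Schur's lemma the codegree $0$ occurs once, so the degree $h=d_n$ occurs once. By the last proof, the unit of an admissible structure is then a constant multiple of $\d/\d f_n$. Rescaling the product, we normalize it to be $\d/\d f_n$. Schur's lemma also gives $\sum k_H\pi_H=\frac1n(\sum k_H)\Id$ for every invariant $k$.

\begin{theorem}\label{family}
Let $G$ be irreducible and well generated. The formula $\nabla^{[0]}=D^k$ defines a bijection between the admissible structures with unit $e=\d/\d f_n$ and the $G$-invariant functions $k:\mathcal H\to\C$ with $\sum k_H=n$.
\end{theorem}
\begin{proof}
By Theorem \ref{universal} and \eqref{back}, the map is well defined and injective. To prove surjectivity we adapt to Dunkl--Kohno connections the method applied to $\nabla^V$ in \cite{KMS,KMSh}. In this proof $\d_i=\d/\d f_i$, $z=f_n$, $w_i=d_i/h$ and $E=\sum w_if_i\d_i$.

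Given $k$, choose $\nu$ different from all $w_i$ and all $w_i-1$, and let $D=D^{k-\nu m}$. Since $\sum m_H=\deg\Delta_G=nh$, we have $DE=\nu\,\Id$.

\emph{Step 1: the matrix $U$.} Put $U=(\xi_jf_i)M_1^{-1}=z+U_0$, where $U_0$ does not involve $z$. Its columns are a basis of the fields tangent to the discriminant. Consequently, a tangent field whose coefficients do not involve $z$ is zero. Applied to $E-Ue$, this gives $Ue=E$. Applied to the homogeneous components of $U\d_j$, it shows that $U\d_j$ has weight $1-w_j$. As $\det U$ is reduced, $U$ has simple spectrum at a general point.

\emph{Step 2: the form of $D$.} Write $D_{\d_i}=\d_i+A_i$ in the frame $\d_1,\dots,\d_n$. If $\xi$ is an invariant polynomial field, each $\xi(\alpha_H)/\alpha_H$ is a polynomial, so $D_\xi df_a$ is an invariant polynomial $1$-form. By (I1) and the symmetry of $D$, the matrices $A_iU$ are polynomial. The entry $(a,b)$ of $A_iU$ has weight $1+w_a-w_b-w_i$. This is less than $2$, and less than $1$ if $i=n$. Hence
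\[
A_i=\Gamma_i+P_iU^{-1},\qquad\Gamma_n=0,
\]
with polynomial matrices $\Gamma_i$, $P_i$ not involving $z$. Put $\nabla_{\d_i}=\d_i+\Gamma_i$ and $B=P_n$. For a matrix $Q$ write $\nabla_iQ=\d_iQ+[\Gamma_i,Q]$.

Expand the torsion and the curvature of $D$ at $z=\infty$. The terms of order $z^0$ show that $\nabla$ is torsion free and flat, and then $\Gamma_n=0$ gives $\nabla e=0$. The terms of order $z^{-1}$ give
\begin{equation}\label{P}
P_i\d_j=P_j\d_i,\qquad\nabla_iP_j=\nabla_jP_i .
\end{equation}
In particular $\nabla B=0$. Next, $P_iU^{-1}E=P_ie=B\d_i$, so the equation $DE=\nu\,\Id$ reads $B=\nu-\nabla E$. Thus $\nabla E$ is parallel. Its eigenvalues are those at the origin, namely the $w_i$. By the choice of $\nu$, both $B$ and $1+B$ have polynomial inverses.

\emph{Step 3: the product.} Put $C_i=B^{-1}P_i$. The vanishing of the $(n,i)$ component of the curvature of $D$, multiplied by $B^{-1}$ on the left and by $U$ on the right, is the identity
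\[
U^{-1}(\nabla_iU+P_i)=C_iU^{-1}(1+B).
\]
The matrix $\nabla_iU+P_i$ does not involve $z$, so the terms of order $z^{-1}$ show that it equals $C_i(1+B)$. Substituting back we get $[C_i,U]=0$. Since $U$ has generically simple spectrum, the $C_i$ commute with each other.

Define $\d_i\circ\d_j=C_i\d_j$. By \eqref{P} and $\nabla B=0$, this product is commutative and compatible with $\nabla$. It is associative because the $C_i$ commute, and $e$ is its unit because $C_n=\Id$. The entry $(a,b)$ of $C_i$ has weight $1+w_a-w_b-w_i$, so $\Lie_E\,\circ=\circ$. Finally,
\[
\d_i\circ E=C_iUe=UC_ie=U\d_i .
\]
The structure is therefore admissible. Since $P_iU^{-1}=(\nu-\nabla E)U^{-1}C_i$, we have $\nabla^{[\nu]}=D$. Theorem \ref{universal} now gives $\nabla^{[0]}=D^k$.
\end{proof}

\begin{corollary}\label{reducible}
The orbit space of a reflection group with $V^G=0$ carries an admissible structure if and only if the irreducible factors are well generated and have the same Coxeter number. The admissible structures are then the products of admissible structures of the factors.
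\end{corollary}
\begin{proof}
Such products are admissible. Conversely, take an admissible structure with data $e=\sum e_b$ and $k$ as in Theorem \ref{universal}. Theorem \ref{family} gives a structure on each factor, with unit $e_b$ and the restricted function $k$. Their product has the same unit, dual product and dual connection as the given structure, and we conclude by \eqref{back}.
\end{proof}

We call an admissible structure \emph{standard} if $k_H=m_H/h$, that is, if $\nabla^{[1/h]}=\nabla^V$. This is the structure of \cite{KMS,KMSh}. Its exponents are
\begin{equation}\label{std}
\delta_H=1+\frac1h-\frac1{m_H}.
\end{equation}

\begin{remark}\rm
Admissibility depends only on the graded space $V/G$ and its discriminant. A Shephard group and its associated Coxeter group have proportional degrees and, in suitable basic invariants, the same discriminant \cite{OS}. So they have the same admissible structures. This explains, in every rank, the coincidences computed in \cite{AL17}.
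\end{remark}

\section{From bi-flat $F$-manifolds to reflection groups}\label{S5}

\begin{theorem}\label{main}
Let $M$ be a semisimple polynomial flat $F$-manifold. The following conditions are equivalent.
\begin{enumerate}
\item There are a real number $\nu>0$ and integers $m_a\ge2$ such that
\[
\delta(\Delta_a)=1+\nu-\frac1{m_a}\qquad\text{for all }a .
\]
\item $M$ is isomorphic to a standard structure on $V/G$, where $G$ is a product of irreducible well-generated groups with a common Coxeter number $h$.
\end{enumerate}
Given $\nu$ and $m_a$ as in the first condition, one can choose $G$ with $h=1/\nu$ and with $m_H=m_a$ for the mirrors over $\{\Delta_a=0\}$.
\end{theorem}

The second condition implies the first by \eqref{std}. We assume the first and write $D=\nabla^{[\nu]}$. If $n=1$, the exponent is $1$, so $\nu=1/m_1$, and $G$ is cyclic of order $m_1$. Let $n\ge2$ from now on.

\subsection{A branched cover and its slopes}
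A Zariski open set is called \emph{big} if its complement has codimension at least $2$. Let
\[
\tM=\{(t,y):\ y_a^{m_a}=\Delta_a(t)\text{ for all }a\}.
\]
The $\Delta_a$ are distinct primes, so $\tM$ is irreducible by Kummer theory. It is a Galois cover of $M$ with deck group $\Lambda=\prod\mathbb Z/m_a$. The preimage $\tM_0$ of $M\setminus Z$ is big and smooth, and along $y_a=0$ it has the coordinates of Lemma \ref{local} with $m=m_a$. Our hypothesis says that $\kappa=0$ in that lemma. Hence \emph{$D$ is a holomorphic flat torsion free connection on $T=T\tM_0$.}

To define slopes we need a projective variety. By Lemma \ref{const} there is an integer $N>0$ such that all $Nw_i$ and $Nn_a/m_a$ are integers. Then $NE$ generates actions of $\C^*$ on $M$ and on $\tM$. Let $\widehat Y$ be the normalization of an irreducible component of
\[
\{(s,y):\ y_a^{m_a}=\Delta_a(s_1^{Nw_1},\dots,s_n^{Nw_n})\text{ for all }a\}.
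\]
Setting $t^i=s_i^{Nw_i}$ gives a finite surjection $\widehat Y\to\tM$. The action of $\C^*$ lifts to $\widehat Y$, with each $s_i$ of degree one, so it is free on $\{s\ne0\}$. The quotient $Y$ of this set is a normal projective variety, finite over $\mathbb P^{n-1}$. We polarize it by the pullback $\mathcal O_Y(1)$ of the hyperplane bundle.

The field $\C(\widehat Y)$ is a Galois extension of $\C(t)$. Its Galois group multiplies the $s_i$ and the $y_a$ by roots of unity. So it commutes with $\C^*$, preserves the polarization, and acts on $\tM$ through $\Lambda$.

A $\C^*$-equivariant algebraic vector bundle on a big invariant open subset of $\tM$ pulls back to $\widehat Y$ and descends to a big open subset of $Y$. It thus defines a reflexive sheaf on $Y$, and we write $\mu$ for its slope. We normalize slopes by $\mu(\mathcal O_Y(1))=1/N$. Then a function of weight $w$ is a section of a line bundle of slope $w$, and a line bundle generated by a section of weight $b$ has slope $-b$. An equivariant holomorphic bundle map on a big open set extends to a morphism of the reflexive sheaves, which is algebraic because $Y$ is projective.

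We use two standard facts on slope semistability over a polarized normal complex projective variety \cite[Section 1.6 and Theorem 3.1.4]{HL}.
\begin{itemize}
\item[(S1)] A nonzero torsion free sheaf $\mathcal T$ has a unique largest subsheaf $\mathcal F$ of maximal slope. It is saturated and semistable, and every nonzero subsheaf of $\mathcal T/\mathcal F$ has slope less than $\mu(\mathcal F)$.
\item[(S2)] A tensor product of semistable sheaves is semistable modulo torsion.
\end{itemize}
Recall also that a morphism from a semistable sheaf of slope $s$ to a torsion free sheaf is zero if all nonzero subsheaves of the target have slope less than $s$.

By a \emph{distribution} we mean a nonzero $\C^*$-stable subspace $F$ of the $\C(t)$-vector space of rational vector fields on $M$. By saturation it defines a subbundle of $T$ on a big open set, invariant under $\Lambda\times\C^*$. We denote this subbundle by $F$ as well.

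\begin{lemma}\label{slope}
A $D$-parallel distribution has slope $\nu$. In particular $\mu(T)=\nu$.
\end{lemma}
\begin{proof}
Let $F$ have rank $r$. Let $\theta$ be a polynomial $r$-vector field on $M$ with coprime coefficients that spans $\det F$. It is unique up to a constant, hence homogeneous. On $\tM$ it is a $\Lambda$-invariant rational section of $\det F$, whose divisor is supported on $\prod y_a=0$. The group $\Lambda$ is transitive on the components of $\{y_a=0\}$, and $y_a$ vanishes simply on them. So, for suitable integers $c_a$, the section $\sigma=\theta\prod y_a^{c_a}$ generates $\det F$ on a big open set. If $b$ is its weight, then $r\mu(F)=-b$.

Since $F$ is parallel, $D\sigma=\beta\otimes\sigma$, where $\beta$ is a $\Lambda$-invariant holomorphic $1$-form of weight $0$. It descends to a holomorphic form on a big open subset of $M$, and extends to $M$. As the $w_i$ are positive, $\beta=0$. On vector fields $D_E=\Lie_E+\nu$, because $D$ is torsion free and $DE=\nu\,\Id$. Therefore $0=D_E\sigma=(b+r\nu)\sigma$.
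\end{proof}

\subsection{Semistability of the tangent sheaf}
\begin{proposition}\label{ss}
The sheaf on $Y$ defined by $T$ is semistable.
\end{proposition}
\begin{proof}
Consider the subsheaf given by (S1). By uniqueness it is stable under the Galois group of $\C(\widehat Y)/\C(t)$. By Galois descent at the generic point, and because it is saturated, it comes from a distribution $F$. So $F$ is semistable, and $s=\mu(F)\ge\mu(T)=\nu>0$. We show that $F$ is $D$-parallel. Lemma \ref{slope} then gives $s=\nu$, which is the assertion.

\emph{Step 1: $F$ is closed under $D$ and under $*$.} By (S2), $F\otimes F$ is semistable of slope $2s>s$. By (S1), every equivariant holomorphic map $F\otimes F\to T/F$ on a big open set is zero. This applies to $(\xi,\eta)\mapsto D_\xi\eta \bmod F$.

It also applies to $(\xi,\eta)\mapsto\xi*\eta\bmod F$, once we know that this map has no pole along $y_a=0$. By Lemma \ref{local}, the only possible polar term is
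\[
m_a\,y^{-1}\,dy(\xi)\,dy(\eta)\,\d_y\ \bmod F .
\]
A general point $x$ of $\{y=0\}$ is fixed by a deck transformation whose differential has the eigenspaces $\ker dy$ and $\C\d_y$. The fibre $F_x$ is invariant under this differential. Hence $F_x\subset\ker dy$ or $\d_y\in F_x$, and in both cases the pole cancels.

\emph{Step 2: $F$ is spanned by some of the idempotents $\d_j$.} At a general point of $M$ the algebra $(T_tM,*)$ is isomorphic to $\C^n$, with primitive idempotents $u^i\d_i$. By Step 1, $F_t$ is a subalgebra, possibly without the unit $E$. So it has a basis
\[
\varepsilon_I=\sum_{i\in I}u^i\d_i ,
\]
where $I$ runs over a family of disjoint nonempty subsets of $\{1,\dots,n\}$. By continuity this family is locally constant. Let $J$ be the union of those $I$ that have at least two elements, and put
\[
\varphi(\xi)=\sum_{i\in J}\frac{du^i(\xi)}{u^i},\qquad\xi\in F .
\]
This does not depend on the numbering of the canonical coordinates. So $\varphi$ is a single-valued holomorphic linear form on $F$, of weight $0$, over a dense Zariski open set.

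We claim that $\varphi$ extends holomorphically to every $x\in\tM_0$ at which $F$ is a subbundle. Let $\xi$ be a holomorphic section of $F$ near $x$. The numbers $du^i(\xi)$ are the eigenvalues of $\circ$-multiplication by the image of $\xi$ in $TM$. This operator is holomorphic near $x$, so they are bounded. Given $i\in J$, choose $j\neq i$ in the same set $I$. Since $\xi$ is a combination of the $\varepsilon_I$,
\[
\frac{du^i(\xi)}{u^i}=\frac{du^j(\xi)}{u^j}.
\]
The image of $x$ is not in $Z$, so zero is at most a simple eigenvalue of $U$ there. Hence $\max(|u^i|,|u^j|)$ is bounded away from zero near $x$. Thus $\varphi(\xi)$ is bounded, and the claim follows from Riemann's extension theorem.

So $\varphi$ is a morphism from a semistable sheaf of slope $s>0$ to $\mathcal O_Y$, and it must vanish. But $\varphi(\varepsilon_I)=|I|$ whenever $|I|\ge2$. Therefore every $I$ is a singleton. Locally $F$ is spanned by the $\d_j$ with $j$ in some set $S$.

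\emph{Step 3: $F$ is parallel.} Let $j\in S$. By Step 1, $D_{\d_j}\d_j\in F$. The second line of \eqref{candual} then gives $a_{ij}=0$ for all $i\notin S$. By the first line, $D_{\d_i}\d_j\in F$ for every $i\neq j$.
\end{proof}

\subsection{The monodromy group}
\begin{proof}[Proof of Theorem \ref{main}]
The $l$-th iterated covariant derivative $D\cdots Dt^i$ is a holomorphic section of $(T^*)^{\otimes l}$ on $\tM_0$, of weight $w_i$. It defines a morphism from $T^{\otimes l}$ to a line bundle of slope $w_i$. By Proposition \ref{ss} and (S2), $T^{\otimes l}$ is semistable of slope $l\nu$. So this derivative vanishes as soon as $l\nu>w_i$. In other words, \emph{each $t^i$ is a polynomial in local flat coordinates of $D$.}

Call a local function $p$ a \emph{period} if $D\,dp=0$ and $E(p)=\nu p$. If $\vartheta$ is a $D$-parallel $1$-form, then $p=\vartheta(E)/\nu$ is the unique period with $dp=\vartheta$. So at each point of $\tM_0$ the differential identifies the germs of periods with the cotangent space. Let $V$ be the dual of the space of germs of periods at a base point of $M^\circ=\{\Delta\ne0\}$. We obtain a multivalued local biholomorphism $p:M^\circ\to V$, with a monodromy group $G\subset GL(V)$. It carries $D$ to $\nabla^V$, and $E$ to $\nu$ times the radial field.

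We have shown that $t=\Phi(p)$ for a polynomial map $\Phi:V\to M$. Analytic continuation gives $\Phi(gv)=\Phi(v)$ for $g\in G$. Since $\Phi$ is dominant, $\C(V)$ is a finite extension of $\Phi^*\C(t)$. The group $G$ acts faithfully by automorphisms of this extension. Hence \emph{$G$ is finite}.

The group $\pi_1(M^\circ)$ is generated by conjugates of small loops around general points of the hypersurfaces $\{\Delta_a=0\}$. Such a loop lifts to a short path near a point $x\in\tM_0$ with $y_a=0$. Its endpoints differ by the deck transformation $y_a\mapsto \exp(2\pi\sqrt{-1}/m_a)\,y_a$. The periods are single valued near $x$, so the monodromy of the loop is conjugate to the differential of this transformation at $x$. This is a reflection of order $m_a$, and it fixes $p(x)$. Thus $G$ is a reflection group, and $V/G\cong\C^n$.

The map $p$ induces a holomorphic map $\psi:M^\circ\to V/G$, which is locally bounded near $\{\Delta=0\}\setminus Z$. By the theorems of Riemann and Hartogs it extends to $M$. Let $\bar\Phi:V/G\to M$ be induced by $\Phi$. Then $\bar\Phi\psi$ is the identity of $M$. The map $\psi\bar\Phi$ is the identity on the open set $\psi(M^\circ)$, hence everywhere. So $\bar\Phi$ is an isomorphism, and we identify $M$ with $V/G$.

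On $M^\circ$ the branches of $p$ are local sections of the quotient map, so $M^\circ$ does not meet the discriminant of $G$. A general point of $\{\Delta=0\}$ does lie in that discriminant, since $p(x)$ is fixed by a reflection. The two hypersurfaces therefore coincide.

If a holomorphic field $\xi$ on $M$ is tangent to $\{\Delta=0\}$, then $U^{-1}\xi$ is holomorphic off $Z$, as one sees in canonical coordinates. It is then holomorphic on $M$, and $\xi(0)=0$ because $U(0)=0$. A nonzero $G$-fixed vector would give a tangent field that does not vanish at $0$. Hence $V^G=0$.

The structure is thus admissible, with $h=1/\nu$ and $\nabla^{[1/h]}=\nabla^V$. It is standard, and Theorem \ref{universal} gives the assertion on the factors of $G$. Comparison with \eqref{std} gives $m_H=m_a$.
\end{proof}

\subsection{Equal exponents and Hertling's theorem}
\begin{theorem}\label{equal}
Let $M$ be a semisimple polynomial flat $F$-manifold whose exponents are all equal; this holds in particular if $\Delta$ is irreducible. Then $M$ is isomorphic to an admissible structure on an orbit space if and only if
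\[
w_1+\dots+w_n>\frac n2 .
\]
In that case $M$ is the standard structure of a product of well-generated groups, all of whose reflections have order $2$.
\end{theorem}
\begin{proof}
The common exponent is $\delta=\frac1n\sum w_i$. If $\delta>\frac12$, apply Theorem \ref{main} with $\nu=\delta-\frac12$ and all $m_a=2$. Conversely, an admissible structure has $\sum m_H=nh$ by Lemma \ref{adm}. By (I1),
\[
h\sum w_i=\sum d_i>\sum(d_i-1)=\sum(m_H-1)\ge\frac12\sum m_H=\frac{nh}2 .\qedhere
\]
\end{proof}

\begin{remark}\rm
This contains Hertling's theorem. Suppose that $M$ is a Frobenius manifold, with $\Lie_E\eta=(2-d)\eta$. Then $W+W^\dagger=2-d$, where $W^\dagger$ is the adjoint with respect to $\eta$. The idempotents are orthogonal, so all exponents equal $1-d/2$. Since $1$ is an eigenvalue of $W$, so is $1-d$. Hence $d<1$, and Theorem \ref{equal} applies with $\nu=(1-d)/2$. For this $\nu$, the connection $\nabla^{[\nu]}$ is the Levi-Civita connection of the intersection form \cite{Du2,KMSh}. So $G$ preserves a nondegenerate symmetric bilinear form. It is therefore a Coxeter group, and the structure is Dubrovin's.
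\end{remark}

\begin{remark}\rm
The family of Theorem \ref{family} has exactly one member with equal exponents, since the equation $\sum_H\big(1-m_H(1-\delta)\big)=n$ determines $\delta$. By Theorem \ref{equal}, every well-generated group has the same discriminant as a group generated by reflections of order $2$. In \cite[Theorem 2.2 and Remark 2.3]{Be} this fact is read off the classification, and a direct argument is left conjectural.
\end{remark}

\section{Polynomial structures that are not spaces of orbits}\label{S6}

\subsection{The case of an irreducible discriminant}
\begin{proposition}
There is a semisimple polynomial flat $F$-manifold with weights $(\frac13,\frac13,\frac13,1)$ and irreducible discriminant. It has $\sum w_i=n/2$, so it is not an admissible structure on any orbit space.
\end{proposition}
\begin{proof}
On $\C^4$ with coordinates $u^i$, take the product with idempotents $\d_i$, the field $E=\sum u^i\d_i$, and the connection \eqref{can} with
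\[
a_{ij}=\frac1{6(u^i-u^j)} .
\]
This is an instance of the $\epsilon$-system \cite{LP}. The connection is the product of the trivial connection on $\C e$ and the connection $D^{1/3}$ of the group $A_3$ on $\{\sum u^i=0\}$. So it is flat. The operator $\nabla E$ equals $1$ on the first factor and $\frac13$ on the second, so it is parallel. We get a flat $F$-manifold with linear Euler field on the complement of the diagonals, and it descends to the quotient by $S_4$.

The standard structure of $A_3$ has $h=4$, $k_H=\frac12$ and exponent $\frac34=1+\frac1{12}-\frac13$. By \eqref{univ}, its connection $\nabla^{[1/12]}$ is $D^{1/3}$. Theorem \ref{main} identifies the orbit space of $A_3$ with $V'/G'$, where $G'$ has Coxeter number $12$ and all $m_H=3$, in such a way that $D^{1/3}$ becomes $\nabla^{V'}$. (This is the classical relation between $A_3$ and $G'=G_{25}$; see \cite{OS,CHL}.)

Pull the structure back along $M=V'\times\C\to\C^4/S_4$. The connection becomes trivial, and the weights are $(\frac13,\frac13,\frac13,1)$. The product is holomorphic off the mirrors of $G'$. Near a general point of a mirror, $M$ has coordinates $x=u^1+u^2$, $y$, $u^3$, $u^4$, where $y^3=(u^1-u^2)^2$. In them
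\[
\d_x\circ\d_x=\tfrac12\d_x,\qquad\d_x\circ\d_y=\tfrac12\d_y,\qquad\d_y\circ\d_y=\tfrac98\,y\,\d_x ,
\]
and the other structure constants are constant. By Hartogs' theorem the product extends to $M$.

The monodromy group of the eigenvalues $u^i$ over $M$ is a normal subgroup of $S_4$, because $M\to\C^4/S_4$ is Galois. It contains a transposition, since $u^1-u^2=y^{3/2}$. So it is all of $S_4$. A factorization of $\Delta$ would split $\Delta(t+ze)=\prod(z+u^i)$ and give a proper invariant set of eigenvalues. Hence $\Delta$ is irreducible.
\end{proof}

All exponents of this example equal $\frac12$. So the condition $\nu>0$ in Theorem \ref{main} cannot be weakened to $\nu\ge0$. Other vector potentials outside the setting of reflection groups, attached to algebraic solutions of Painlev\'e VI, were computed in \cite{KMS2}.

\subsection{The case of unequal exponents}
On $\C^3$ with flat coordinates $(s_1,s_2,z)$ of weights $(\frac12,\frac12,1)$, consider the vector potential
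\[
A^{1}=zs_1+\tfrac13s_1^3,\qquad A^{2}=zs_2+\tfrac13s_2^3,\qquad A^{3}=\tfrac12z^2 .
\]
The product $c^i_{jk}=\d_j\d_kA^i$ has unit $\d_z$, with $\d_{s_i}\circ\d_{s_i}=2s_i\d_{s_i}$ and $\d_{s_1}\circ\d_{s_2}=0$. It is associative. The canonical coordinates are $z+s_1^2$, $z+s_2^2$, $z$, and the exponents are $\frac12,\frac12,1$. Here $\sum w_i=2>n/2$.

Suppose that this were an admissible structure on some $V/G$. Only one weight equals $1$, so $G$ would be irreducible and well generated, by Theorem \ref{universal}. Since $\Delta$ has three factors, $G$ would have three orbits of mirrors. But such groups have at most two, by the classification (see \cite[Section 2]{AL26}). Thus the equality of the exponents cannot be dropped from Theorem \ref{equal}.

\subsection{Remarks}
Two questions are not settled here.
\begin{enumerate}
\item We do not classify the semisimple polynomial flat $F$-manifolds with equal exponents and $\sum w_i\le n/2$.
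\item Both examples have an exponent equal to $\frac12$. We do not know whether a semisimple polynomial flat $F$-manifold whose exponents all exceed $\frac12$ must be a product of members of the families of Theorem \ref{family}.
\end{enumerate}

\end{document}
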